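\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{{\bullet}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the central levels theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypercube, Hamilton cycle, Gray code, central levels, symmetric chain}

\begin{document}

\begin{abstract}
Gregor, Mi\v{c}ka and M\"utze proved that the middle $2\ell$ levels of the
$(2m+1)$-dimensional hypercube induce a Hamiltonian graph whenever $m\ge1$ and
$1\le\ell\le m+1$. We give a short and self-contained proof of this theorem.
It rests on the observation that deleting the short Greene-Kleitman chains leaves a
vertex set that splits into copies of smaller middle levels graphs. For $\ell\ge2$
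this yields a cycle factor whose cycles can be joined using 4-cycles alone.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of the \emph{hypercube}~$Q_n$ are the bitstrings of length~$n$, and two
of them are adjacent if one arises from the other by flipping a single bit. The
bitstrings with a given number of~1s form a \emph{level}. Hamilton cycles in~$Q_n$ and
its subgraphs are known as \emph{Gray codes}; see~\cite{Sav97} for background.

Such a cycle is easy to find in the whole cube, but the usual induction breaks down if
only some of the levels may be used. The best-known example is the \emph{middle levels
graph}~$M_m$, which is induced by levels~$m$ and~$m+1$ of~$Q_{2m+1}$.
Havel~\cite{Hav83} and Buck and Wiedemann~\cite{BW84} conjectured that it is
Hamiltonian for all $m\ge1$, and M\"utze~\cite{Mut16} confirmed this. His proof was
shortened in~\cite{GMN18}, and later to two pages in~\cite{Mut24}.

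\subsection{Our results}

For $n=2m+1$, we write $Q_{n,\ell}$ for the graph induced by levels
$m+1-\ell,\ldots,m+\ell$ of~$Q_n$. The question whether all these graphs are
Hamiltonian became known as the \emph{central levels problem}~\cite{BW84,Sav93,GS10}.
It was first answered for $\ell\ge m-1$ (see~\cite{BW84,GS10}), for
$\ell=1$~\cite{Mut16}, and for $\ell=2$~\cite{GJM22}. Gregor, Mi\v{c}ka and
M\"utze then settled all cases.

\begin{theorem}[\cite{GMM23}]
\label{thm:main}
Let $m\ge1$, $n=2m+1$, and $1\le\ell\le m+1$. Then $Q_{n,\ell}$ has a Hamilton cycle.
\end{theorem}

To our knowledge, theirs is the only proof for general~$\ell$. It quotes the case
$\ell=1$. For $\ell\ge2$ it assembles a cycle factor from three lexical matchings,
follows its cycles through all $2\ell$ levels, and joins them by both 4-cycles and
6-cycles, relying on two structural propositions from~\cite{GMN18}.

The contribution of this paper is a simpler proof. For $\ell\ge2$, no cycle has to be
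followed through the levels, and we use neither 6-cycles nor the Hamiltonicity
of~$M_m$. Beyond elementary facts on brackets and trees, only the cycle lemma is
quoted. The case $\ell=1$ takes little extra space in our notation, so we include it
for completeness. The argument for that case is M\"utze's~\cite{Mut24}.

\subsection{Proof ideas}

As in~\cite{GMN18,GJM22,GMM23}, we cover the graph by disjoint cycles and then join
them by local changes. What differs is the choice of cycles. Read every bitstring as a
sequence of brackets. The vertices with at least $2\ell-1$ unmatched brackets split
into \emph{blocks}, each a copy of some~$M_j$, and in every block we take a standard
cycle factor. The other vertices lie in \emph{ladders}, which are products of a
Greene-Kleitman chain of~$Q_{2m}$ with an edge. Three explicit families of 4-cycles
then attach everything to the ladders of length~$2\ell-2$. These ladders are in turn
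connected to each other by moving matched pairs of brackets to the right end of the
string, one pair at a time.

\subsection{Outline of this paper}

Section~\ref{sec:prel} collects notation and known tools. We build the cycle factor in
Section~\ref{sec:factor} and list the 4-cycles in Section~\ref{sec:flip}.
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prel}

We write an edge of the cube as a string with one symbol~$\bu$ at the flipped position,
so $x\bu y$ joins $x0y$ and~$x1y$. A \emph{cycle factor} is a set of disjoint cycles
that cover all vertices. We allow cycles of length~2. Such a cycle consists of two
copies of one edge, and we call this edge \emph{doubled}.

\subsection{Bitstrings and rooted trees}
\label{sec:trees}

We regard 0 as an opening bracket and 1 as a closing bracket, and match them as usual.
Let $D$ be the set of \emph{Dyck words}, i.e., bitstrings without unmatched bits,
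including the empty word~$\eps$. Let $D_{2j}$ be the set of those of length~$2j$. A
nonempty Dyck word has a unique expression as $0v1w$ with $v,w\in D$, and also a unique
expression as $v0w1$ with $v,w\in D$. Hence the \emph{rotation}
\[
\rho(0v1w):=v0w1,\qquad \rho(\eps):=\eps,
\]
is a permutation of~$D_{2j}$.

Depth-first search identifies $D_{2j}$ with the ordered rooted trees with $j$ edges,
where 0 is a step away from the root. For $j\ge1$, such a tree is a plane tree with one
marked directed edge, leading from the root to its first child. The rotation keeps the
plane tree and advances the mark by one step of the walk around the tree, and this walk
passes once through each of the $2j$ directed edges. Therefore $\rho^{2j}$ is the
identity, and any directed edge can be made the marked one by rotations. Choosing a
leaf as the root, we see that every nonempty Dyck word can be rotated into the
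form~$0u1$ with $u\in D$.

\subsection{Greene-Kleitman chains and ladders}

In any bitstring, the unmatched 1s precede the unmatched 0s. Replacing the unmatched
bits of a vertex of~$Q_{2m}$ by stars gives a string
\[
C=u_0*u_1*\cdots*u_h\qquad\text{with }u_0,\ldots,u_h\in D,
\]
which we call a \emph{chain of length~$h$} and also write as $(u_0,\ldots,u_h)$. All
our chains belong to~$Q_{2m}$, so $h$ is always even. For $0\le i\le h$, let $x_i(C)$
be obtained by setting the first $i$ stars to~1 and the others to~0. The paths
$x_0(C),\ldots,x_h(C)$ partition the vertices of~$Q_{2m}$; this is the decomposition of
Greene and Kleitman~\cite{GK76}. The edge between $x_i(C)$ and~$x_{i+1}(C)$ is
\[
e_i(C):=u_0\,1\cdots u_{i-1}\,1\;u_i\,\bu\,u_{i+1}\;0\,u_{i+2}\cdots0\,u_h .
\]
We omit the argument~$C$ if there is no risk of confusion. The \emph{ladder} of~$C$ is
the subgraph of~$Q_{2m+1}$ with the vertices $x_i0$ and~$x_i1$, the \emph{rungs}
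$r_i:=x_i\bu$, and the \emph{side edges} $e_i0$ and~$e_i1$. We call~$h$ its length. The
ladders partition the vertices of~$Q_{2m+1}$.

\subsection{The lexical cycle factor}

The following factor is the union of two of the lexical matchings of Kierstead and
Trotter~\cite{KT88}. We describe it as in~\cite{Mut24}.

\begin{lemma}
\label{lem:lex}
For every $j\ge0$, the graph $M_j$ has a cycle factor~$F_j$ with the following
properties.
\begin{enumerate}[label=(\roman*)]
\item Every cycle contains an edge $u\bu$ with $u\in D_{2j}$.
\item For every $u\in D_{2j}$, there is a cycle that contains the edge~$u\bu$, all of
its cyclic shifts, and the edge~$\rho(u)\bu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $M_0$ is a single edge, which we double. Let $j\ge1$, and let $\sigma$ be the
cyclic shift to the right. By the cycle lemma~\cite{DM47}, each vertex of~$M_j$ equals
$\sigma^s(ub)$ for a unique choice of $u\in D_{2j}$, $b\in\{0,1\}$ and
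$s\in\mathbb{Z}_{2j+1}$. If $u=0v1w$ with $v,w\in D$, then $u1=0v1w1$ is adjacent to
$\sigma(\rho(u)0)=0v0w1$. Thus
\begin{equation}
\label{eq:succ}
\sigma^s(u0)\mapsto\sigma^s(u1)\mapsto\sigma^{s+1}(\rho(u)0)
\end{equation}
defines a permutation that sends every vertex to a neighbor. Let $F_j$ consist of its
orbits. Two steps lead from the edge $\sigma^s(u\bu)$ to the edge
$\sigma^{s+1}(\rho(u)\bu)$, so $4j$ steps lead to
$\sigma^{s+2j}(u\bu)=\sigma^{s-1}(u\bu)$. Both claims follow.
\end{proof}

\section{Cycle factor construction}
\label{sec:factor}

We now fix $n=2m+1$ and $2\le\ell\le m+1$, and put
\[
k:=2\ell-2 .
\]
Then $k$ is even and $2\le k\le2m$. The \emph{height} of a bitstring is its number
of~1s minus its number of~0s, so $Q_{n,\ell}$ consists of the vertices of height
$\pm1,\pm3,\ldots,\pm(k+1)$.

\subsection{Blocks}

Let $i\in\{0,2,\ldots,k\}$. Let $\alpha$ be a concatenation of $i$ words of the
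form~$u1$, and $\beta$ a concatenation of $k-i$ words of the form~$0u$, where each~$u$
is an arbitrary Dyck word. Both $\alpha$ and~$\beta$ have even length. If their total
length is $n-(2j+1)$ with $j\ge0$, then the bitstrings $\alpha y\beta$, where $y$ is a
vertex of~$M_j$, induce a copy of~$M_j$. We call it the \emph{block}~$\alpha M_j\beta$.

\begin{lemma}
\label{lem:blocks}
The blocks are pairwise disjoint subgraphs of~$Q_{n,\ell}$. The vertices
of~$Q_{n,\ell}$ that they miss are exactly the vertices of the ladders of length less
than~$k$, and the vertices $x_01,\ldots,x_{k-1}1$ of the ladders of length~$k$.
\end{lemma}

\begin{proof}
The word $\alpha$ has $i$ unmatched~1s and no unmatched~0, and $\beta$ has $k-i$
unmatched~0s and no unmatched~1. So no further pairs are matched in the concatenation
$z=\alpha y\beta$. As $y$ has odd length, $z$ has at least $k+1$ unmatched bits. The
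height of~$z$ is $2i-k\pm1$, so $z$ lies in~$Q_{n,\ell}$ and determines the even
number~$i$. It also determines its block, because $\alpha$ is the shortest prefix
containing $i$ unmatched~1s of~$z$, and $\beta$ is the shortest suffix containing $k-i$
unmatched~0s of~$z$.

Conversely, let $z$ be a vertex of~$Q_{n,\ell}$ with $p$ unmatched~1s and $q$
unmatched~0s, where $p+q\ge k+1$. We have $p-q=2i-k\pm1$ for some
$i\in\{0,2,\ldots,k\}$, and hence $p\ge i$ and $q\ge k-i$. We can thus split off
$\alpha$ and~$\beta$ as above, and the word between them has height~$\pm1$.

Consequently, the blocks miss exactly the vertices with at most~$k$ unmatched bits. In
a ladder of length~$h$, the vertices $x_01,\ldots,x_{h-1}1$ have $h-1$ unmatched bits
and all others have~$h+1$. As $h$ and~$k$ are even, the lemma follows.
\end{proof}

\subsection{The factor}
\label{sec:def}

We construct the factor in three steps.

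\emph{First}, we place a copy of~$F_j$ in every block~$\alpha M_j\beta$, and we call
the resulting cycles \emph{block cycles}. Since $u\bu v$ is a cyclic shift of~$vu\bu$,
Lemma~\ref{lem:lex}~(ii) shows that they contain every edge of~$Q_n$ of the form
\begin{equation}
\label{eq:main}
\underbrace{u_0\,1\cdots u_{i-1}\,1}_{\alpha}\;u_i\,\bu\,u_{i+1}\;
\underbrace{0\,u_{i+2}\cdots0\,u_{k+1}}_{\beta}
\end{equation}
with $i\in\{0,2,\ldots,k\}$ and $u_0,\ldots,u_{k+1}\in D$. This edge is doubled if
$u_i=u_{i+1}=\eps$. It lies in a ladder as follows.
\begin{enumerate}[label=(\Alph*)]
\item If $u_{k+1}=\eps$, let $C=(u_0,\ldots,u_k)$. Then \eqref{eq:main} is the side
edge $e_i(C)0$ if $i<k$, and the rung $r_k(C)$ if $i=k$.
\item If $u_{k+1}=v0w1$ with $v,w\in D$, let $C'=(u_0,\ldots,u_k,v,w)$. Then
\eqref{eq:main} is the side edge~$e_i(C')1$.
\end{enumerate}
Every chain of length~$k$ occurs in~(A), and every chain of length~$k+2$ occurs in~(B).

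\emph{Second}, in every ladder of length $h<k$ we add
$e_00,e_20,\ldots,e_{h-2}0$ and~$r_h$ as doubled edges. By~(A), the edges in this list
are now present in all ladders of length $h\le k$. By Lemma~\ref{lem:blocks}, the
vertices still uncovered are the vertices $x_01,\ldots,x_{h-1}1$ of these ladders.

\emph{Third}, in every ladder of length $h\le k$ and for every even $i<h$, we replace
one copy of the edge~$e_i0$ by the detour $r_i,\,e_i1,\,r_{i+1}$.

The result is a cycle factor~$\cF$ of~$Q_{n,\ell}$. The detours only lengthen existing
cycles, and we keep the name block cycle for the lengthened ones. The edges in~(B) are
not affected by the detours. For the other ladders, the construction gives the
following.

\begin{lemma}
\label{lem:edges}
In the ladder of a chain $(u_0,\ldots,u_h)$ with $h\le k$, the factor $\cF$ contains
all rungs. For every even $i<h$ it contains~$e_i1$, and if $h<k$ or
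$u_i=u_{i+1}=\eps$, then it also contains~$e_i0$.\qed
\end{lemma}

\subsection{Comparison with previous constructions}

Splitting two consecutive levels into smaller middle levels graphs is implicit in the
inductions of Havel~\cite{Hav83} and of M\"utze and Su~\cite{MS17}, which produce a
cycle through the smaller of the two levels. Lemma~\ref{lem:blocks} fixes bits at both
ends of the string, in such a way that the leftover vertices from all $\ell$ pairs of
levels fit together. They form the Greene-Kleitman chains of~$Q_n$ that are called
short in~\cite{GMM23}. The factor in~\cite{GMM23} also treats these chains separately,
but it covers the remaining vertices by cycles that run through all $2\ell$ levels. In
contrast, a block cycle stays in two levels except for its detours.

\section{Flipping 4-cycles}
\label{sec:flip}

Two edges are \emph{parallel} if they flip the same position and differ in exactly one
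other position, so that they are opposite edges of a 4-cycle. A \emph{link} is a pair
of parallel edges of~$\cF$. If the two edges lie on different cycles, then exchanging
them for the other two edges of the 4-cycle joins these cycles into one. This is the
flipping operation of~\cite{GMM23}, and it also works for cycles of length~2. We use
three types of links. The last two are based on turning a matched pair of a chain into
two stars, a relation between chains that was exploited in~\cite{GKS04,GMM23}.

\medskip\noindent\textbf{Type 1.}
In every ladder of length $h\le k$, we link $r_i$ with~$r_{i+1}$ for every odd $i<h$.

\medskip\noindent\textbf{Type 2.}
In every ladder, we write $p_0,p_1,\ldots,p_h$ for the edges
\[
r_0,\ e_00,\ e_01,\ e_20,\ e_21,\ \ldots,\ e_{h-2}0,\ e_{h-2}1 .
\]
A chain~$C$ of length $h<k$ contains a matched pair, as $k\le2m$. So we can write
$C={*}^s\,0v1\,X$ with $s\ge0$, $v\in D$ and some string~$X$. We put
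$C^+:={*}^s\,{*}v{*}\,X$ and link $p_s(C)$ with~$p_s(C^+)$.

In both edges, all stars after the first~$s$ are set to~0. Hence they differ only in
that $0v1$ becomes~$0v0$, and they are parallel. The Dyck words of~$C^+$ with indices
$0,\ldots,s$ are empty, so both edges belong to~$\cF$ by Lemma~\ref{lem:edges}.

\medskip\noindent\textbf{Type 3.}
Let $C=(u_0,\ldots,u_k)$ be a chain of length~$k$, and let $i<k$ be even with
$u_iu_{i+1}\ne\eps$. We define a chain~$C'$ of length $k+2$ and a link as follows,
where $v,w\in D$.
\begin{enumerate}[label=(\alph*)]
\item If $u_{i+1}=0v1w$, then $C'$ arises by replacing the entry $u_{i+1}$ with the
three entries $\eps,v,w$. We link $e_i(C)1$ with~$e_i(C')1$.
\item If $u_{i+1}=\eps$ and $u_i=v0w1$, then $C'$ arises by replacing the entry $u_i$
with the three entries $v,w,\eps$. We link $e_i(C)1$ with~$e_{i+2}(C')1$.
\end{enumerate}
The two edges are parallel, as $\bu0v1w$ becomes $\bu0v0w$ in~(a), and $v0w1\bu$
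becomes $v1w1\bu$ in~(b). They belong to~$\cF$ by Lemma~\ref{lem:edges} and by~(B).

\begin{lemma}
\label{lem:disjoint}
Every edge of~$\cF$ belongs to at most one of these links, except that a doubled edge
may belong to two.
\end{lemma}

\begin{proof}
Type~1 uses each of the rungs $r_1,\ldots,r_h$ once, and no other type uses them.

Type~2 uses $p_s(C)$ only if $C$ begins with at least $s$ stars. If there are
exactly~$s$, then the link goes to~$C^+$. If there are more, then it goes to the chain
obtained from~$C$ by turning stars number $s+1$ and~$s+2$ into 0 and~1. So at most one
link of type~2 uses this edge.

In a ladder of length~$k$, type~2 uses $e_i1$ only if $u_iu_{i+1}=\eps$, whereas type~3
uses it only if $u_iu_{i+1}\ne\eps$, and then once.

Finally, an edge $e_j(C')1$ in a ladder of length~$k+2$ is used only by type~3. Each of
the rules (a) and~(b) uses it at most once, since $C$ and~$i$ can be recovered from
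$C'$ and~$j$. If both rules use it, then $j<k$ by~(a), and the entries of~$C'$ with
indices $j$ and~$j+1$ are empty by~(b). Hence the edge is doubled, as noted
after~\eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\ell\ge2$]
Let $H$ be the graph that has the cycles of~$\cF$ as nodes, and the links of types~1--3
as edges. It suffices to show that $H$ is connected. Indeed, we can then flip the links
of a spanning tree one after the other. By Lemma~\ref{lem:disjoint}, the edges of each
link are still present when its turn comes. So every flip joins two cycles, and we end
with a Hamilton cycle.

\smallskip\noindent\emph{Every component meets a ladder of length~$k$.}
In a ladder of length $h\le k$, the rungs $r_i$ and~$r_{i+1}$ lie on the same cycle if
$i$ is even, and they form a link if $i$ is odd. Hence all cycles that meet this ladder
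lie in one component of~$H$. By the links of type~2, this component also contains a
ladder of length~$k$.

The only cycles not yet accounted for are block cycles. By Lemma~\ref{lem:lex}~(i),
each of them passes through the end vertices of an edge~\eqref{eq:main} with
$u_{i+1}=\eps$. In case~(A), these vertices lie in a ladder of length~$k$. In case~(B)
we have $u_{k+1}\ne\eps$ and therefore $i<k$. The edge is then $e_i(C')1$ for a chain
$C'=(u_0,\ldots,u_i,\eps,v,w,\ldots)$, and rule~(a) links it to the ladder of the chain
$(u_0,\ldots,u_i,0v1w,\ldots)$, which has length~$k$.

\smallskip\noindent\emph{All ladders of length~$k$ lie in the same component.}
For two chains of length~$k$, we write $\sim$ if their ladders lie in the same
component. We claim the following relations, in which all letters are Dyck words and
the first displayed entry has an even index~$i$:
\begin{align}
(\ldots,u,\,v,\ldots)&\sim(\ldots,vu,\,\eps,\ldots),\label{eq:m1}\\
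(\ldots,u)&\sim(\ldots,\rho(u)),\label{eq:m2}\\
(\ldots,v0w1,\,\eps,\,v',\,w',\ldots)&\sim(\ldots,v,\,w,\,\eps,\,0v'1w',\ldots),
\label{eq:m3}\\
(\ldots,v0w1,\,\eps,\,u)&\sim(\ldots,v,\,w,\,0u1).\label{eq:m4}
\end{align}
By~(A) and Lemma~\ref{lem:lex}~(ii), the two ladders in~\eqref{eq:m1} meet a common
block cycle, and so do the two ladders in~\eqref{eq:m2}. In~\eqref{eq:m3}, rule~(b) on
the left and rule~(a) on the right both give a link to the edge $e_{i+2}(C')1$, where
$C'=(\ldots,v,w,\eps,\eps,v',w',\ldots)$. This edge lies on only one cycle.
In~\eqref{eq:m4}, the rung~$r_k$ of the right ladder has the form $\alpha\,0u1\,\bu$,
and rule~(b) links the left ladder to the edge $\alpha\,\bu\,0u1$. These two edges lie
on the same block cycle by Lemma~\ref{lem:lex}~(ii). This proves the claim.

Now take any chain $(u_0,\ldots,u_k)$. As long as $u_k\ne\eps$, we rotate $u_k$ into
the form~$0u1$ by~\eqref{eq:m2}, and shorten it by applying~\eqref{eq:m4} from right to
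left. We may thus assume that $u_k=\eps$.

Next, as long as $u_iu_{i+1}\ne\eps$ for some even $i<k$, we apply~\eqref{eq:m1} at the
index~$i$, followed by~\eqref{eq:m3} if $i<k-2$ and by~\eqref{eq:m4} if $i=k-2$, all
from left to right. This transfers one matched pair from the group $(u_i,u_{i+1})$ to
the next group, which is $(u_{i+2},u_{i+3})$ or~$u_k$. So the process terminates, with
$u_0=\cdots=u_{k-1}=\eps$. The last entry was empty at the start and has changed only
by steps $u\mapsto0u1$. Hence we arrive at the chain $(\eps,\ldots,\eps,0^t1^t)$ with
$t=m-k/2$, no matter which chain we started from. Therefore $H$ is connected.
\end{proof}

The graph $Q_{n,1}=M_m$ has no 4-cycles, so it needs a different joining operation. The
following argument is the one from~\cite{Mut24}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\ell=1$]
We direct the cycles of~$F_m$ according to~\eqref{eq:succ}. A \emph{pull} turns a word
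$u=001v1w\in D_{2m}$ with $v,w\in D$ into $u'=010v1w$. The factor contains the
following directed paths, which start at $u1$ and~$u'1$:
\begin{align*}
(y_0,\ldots,y_6)&=(001v1w1,\ 001v0w1,\ 101v0w1,\ 100v0w1,\ 110v0w1,\ 010v0w1,\
011v0w1),\\
(z_0,z_1)&=(010v1w1,\ 000v1w1).
\end{align*}
If they lie on different cycles, then replacing them by the paths $(y_0,z_1)$ and
$(z_0,y_5,y_4,y_3,y_2,y_1,y_6)$ joins these cycles, and all other edges keep their
direction. The paths belonging to all pulls start at distinct vertices of the form~$x1$
with $x\in D_{2m}$. By~\eqref{eq:succ}, such vertices occur only every $4m+2\ge6$ steps
along a cycle. The paths are therefore edge-disjoint, and no replacement disturbs
another one.

By Lemma~\ref{lem:lex} and the same spanning tree argument as before, it remains to
show that rotations and pulls transform every tree into a star. Fix a vertex~$c$ of the
tree, and suppose that a vertex farthest from~$c$ is not adjacent to~$c$. Let $a$ be
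its neighbor, and let $b$ be the next vertex on the way from $a$ to~$c$. All neighbors
of~$a$ other than~$b$ are leaves. We rotate until $b$ is the root and $a$ is its first
child. The tree now has the form $001v1w$, and a pull moves a leaf from~$a$ to~$b$.
This decreases the sum of all distances from~$c$, so by repeating it we reach the star
with center~$c$.
\end{proof}

\end{document}
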